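\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Tr{{\mathrm{Tr}}}
\def\Norm{{\mathrm{Norm}}}
\def\Cay{{\mathrm{Cay}}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Association schemes of non-prime-power order]{Primitive association schemes of non-prime-power order from cyclotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that uniform cyclotomy of every order $N$ exists on abelian groups whose order has arbitrarily many prime divisors. This gives primitive association schemes with any number of classes, negative Latin square graphs of any rational limiting density, and antipodal distance-regular covers of any index, where the relevant orders are not prime powers. We also determine the possible orders coprime to $6$ whose prime divisors are semi-primitive modulo $2N$.
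\end{abstract}
\maketitle

\section{Introduction}
Cyclotomy is one of the main sources of association schemes with few classes. Unions of cyclotomic classes have produced many strongly regular graphs, see the survey \cite{MWX}. Primitive three-class schemes are much scarcer \cite{vD}. Feng and Momihara \cite{FM} constructed two families of them as fusions of cyclotomic schemes and asked for further examples with new parameters; this was pursued in \cite{FMX}. All these schemes live on a finite field, so their order is a prime power. The purpose of this paper is to remove that restriction for the most widely used cyclotomic schemes, those of uniform cyclotomy \cite{BMW}.

Little is known in abelian groups whose order is not a prime power, even for two classes. The primitive strongly regular Cayley graphs on such groups that we know of are, up to complements, the following (see \cite{Ma} for (1)--(3)):
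\begin{enumerate}
\item[(1)] the graphs of translation nets, whose density tends to $0$;
\item[(2)] the graphs of reversible Hadamard difference sets \cite{Turyn,Xia,Chen}, whose density tends to $1/2$;
\item[(3)] the graphs of McFarland's reversible $(4000,775,150)$ difference set;
\item[(4)] Polhill's graphs \cite{P1,P2}, which have Paley or nearby parameters, so that their density again tends to $1/2$.
\end{enumerate}
In particular, the negative Latin square graphs of Mesner \cite{Mesner} have been constructed in many $p$-groups. But to our knowledge no infinite family of them, Cayley or not, was known with non-prime-power order and density bounded away from $0$, $1/2$ and $1$.

Let $N\ge2$, let $q_1,\ldots,q_k$ be any prime powers congruent to $-1$ modulo $2N$, and put $n=(q_1\cdots q_k)^2$. We prove the following.
\begin{enumerate}
\item[(a)] The group $\F_{q_1^4}\oplus\cdots\oplus\F_{q_k^4}$ carries a primitive $N$-class association scheme with the parameters that uniform cyclotomy would have if $n$ were a prime power. The union of any $j<N$ classes is a negative Latin square graph $NL_r(n)$ with $r=j(n-1)/N$. There are companion schemes of Latin square type (Theorem~\ref{main}).
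\item[(b)] Among the orders that are coprime to $6$, are not prime powers, and have only semi-primitive prime divisors modulo $2N$, these are the only possible ones (Theorem~\ref{orders}).
\item[(c)] There is an antipodal distance-regular $N$-cover of $K_{n^2+1}$ with $a_1=c_2$ (Theorem~\ref{drg}).
\item[(d)] If $N$ is a power of $2$, there is an abelian $(N^2n^2,N,N^2n^2,Nn^2)$ relative difference set (Theorem~\ref{rds}).
\end{enumerate}
For $N=3$, parts (a) and (c) give infinite families of three-class schemes, primitive and imprimitive respectively. As far as we know, the parameters in (a) and (c) are new when $N\ge3$ and $n$ is not a prime power. The same applies to (d) for $N\ge8$.

The case $N=2$ is known, and it is the model for our argument. There Lemma~\ref{field} is Xia's construction \cite{Xia} in the form given by Xiang and Chen \cite{XC}, and Lemma~\ref{product} is a version of Turyn's composition theorem \cite{Turyn}. The passage to strongly regular graphs is due to Polhill \cite{P1,P2}, and the restriction on the order to Wang \cite{Wang}. Turyn's composition uses half sums and half differences of $\pm1$ functions. Our contribution is to replace it by the multiplication of certain $2\times2$ matrices, which works for colorings by an arbitrary finite abelian group.

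The paper is organized as follows. Section~\ref{sec:pre} collects what we need on translation schemes and Gauss sums. In Section~\ref{sec:col} we define a pair of colorings of $\F_{q^4}$ and show that such pairs can be multiplied. In Section~\ref{sec:con} we prove (a)--(d). The parameters of the primitive three-class schemes are listed in the appendix.

\section{Preliminaries}\label{sec:pre}
Let $G$ be a finite abelian group, written additively. We denote its character group by $\hat G$ and its principal character by $\chi_0$. For $S\subseteq G$ we put $\chi(S)=\sum_{x\in S}\chi(x)$, and we identify $S$ with the sum of its elements in the group ring $\Z[G]$. The symbol $[\mathcal P]$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise.

A partition $S_0=\{0\},S_1,\ldots,S_d$ of $G$ with $S_i=-S_i$ is a $d$-class \emph{translation association scheme} if $S_iS_j=\sum_lp_{ij}^lS_l$ in $\Z[G]$ for some integers $p_{ij}^l$. It is \emph{primitive} if all the graphs $\Cay(G,S_i)$, $i\ge1$, are connected. It is \emph{amorphic} if every merging of the classes $S_1,\ldots,S_d$ is again a scheme \cite{vDM}.

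A strongly regular graph with parameters
\[
(v,k,\lambda,\mu)=\bigl(n^2,\ r(n-\ep),\ \ep n+r^2-3\ep r,\ r^2-\ep r\bigr)
\]
is of \emph{Latin square type} $L_r(n)$ if $\ep=1$, and of \emph{negative Latin square type} $NL_r(n)$ if $\ep=-1$. We recognize our schemes by the following standard criterion.

\begin{lem}\label{crit}
Let $|G|=n^2$ and $\ep=\pm1$. Let $S_1,\ldots,S_d$, $d\ge2$, be a partition of $G\setminus\{0\}$ with $|S_i|=r_i(n-\ep)$ for positive integers $r_i$. Suppose that for each $\chi\ne\chi_0$ there is an index $i(\chi)$ such that
\begin{equation}\label{values}
\chi(S_i)=\ep\bigl(n[i=i(\chi)]-r_i\bigr),\qquad 1\le i\le d.
\end{equation}
Then the partition is an amorphic translation scheme, and $\Cay(G,S_i)$ is of type $L_{r_i}(n)$ or $NL_{r_i}(n)$ according as $\ep=1$ or $-1$. The scheme is primitive if all $r_i>1$.
\end{lem}

\noindent{\bf Proof:} The character values are real, so $S_i=-S_i$. Put $U_i=S_i+\ep r_iS_0$. Then $\chi_0(U_i)=r_in$, and $\chi(U_i)=\ep n[i=i(\chi)]$ for $\chi\neq\chi_0$. Comparing character values, we get
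\begin{equation}\label{mult}
U_iU_j=r_ir_jG\quad(i\ne j),\qquad U_i^2=\ep nU_i+r_i(r_i-\ep)G.
\end{equation}
This gives the scheme and the parameters of the graphs. The hypotheses are preserved when classes are merged and their $r_i$ are added. Finally, if $r_i>1$, no nonprincipal character takes the value $|S_i|$ on $S_i$, so the graph is connected.\qed
\medskip

We call a scheme as in Lemma~\ref{crit} \emph{uniform} if $r_1=\cdots=r_d$. Their common value is then $(n+\ep)/d$.

Let $F$ be a finite field with primitive element $\ga$ and canonical additive character $\psi$. For $M$ dividing $|F|-1$, the \emph{cyclotomic classes} of order $M$ are the sets $C_i^{(M,F)}=\ga^i\langle\ga^M\rangle$. The \emph{Gauss sum} of a character $\phi$ of $F^*$ is $G_F(\phi)=\sum_{x\in F^*}\phi(x)\psi(x)$, which is $-1$ if $\phi$ is principal. By orthogonality,
\begin{equation}\label{period}
\psi\bigl(C_i^{(M,F)}\bigr)=\frac1M\sum_{\phi^M=1}G_F(\phi)\phi^{-1}(\ga^i).
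\end{equation}
A prime $p$ is \emph{semi-primitive} modulo $M$ if $p^j\equiv-1\pmod M$ for some $j\geq1$. We shall also use the Hasse--Davenport theorem.

\begin{thm}\label{HD}{\rm(\cite[Theorem~11.5.2]{BEW})}
Let $F/K$ be an extension of finite fields of degree $s$, and let $\phi$ be a nonprincipal character of $K^*$. Then
\[
G_F(\phi\circ\Norm_{F/K})=(-1)^{s-1}G_K(\phi)^s.
\]
\end{thm}

\section{A pair of colorings of $\F_{q^4}$}\label{sec:col}
Fix an abelian group $\Gamma$ of order $N\ge2$, written additively. Its elements serve as colors. Rows and columns of $2\times2$ matrices are indexed by $0$ and $1$.

Let $G$ be an abelian group of order $n^2$. Suppose that we are given partitions
\[
G\setminus\{0\}=X_0\cup X_1,\qquad \hat G\setminus\{\chi_0\}=Y_0\cup Y_1,
\]
and maps $\alpha,\beta:G\setminus\{0\}\to\Gamma$ and $\alpha^*,\beta^*:\hat G\setminus\{\chi_0\}\to\Gamma$. For a nonprincipal character $\theta$ of $\Gamma$, define matrices $M_\theta(x)$ and $M_\theta^*(\chi)$ by
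\[
M_\theta(0)=M_\theta^*(\chi_0)=I
\]
and by Table~\ref{tab:M}. Thus for $x\in X_t$ only column $t$ of $M_\theta(x)$ is nonzero, and for $\chi\in Y_s$ only row $s$ of $M^*_\theta(\chi)$ is nonzero.

\begin{table}[ht]
\caption{\label{tab:M}The matrices $M_\theta(x)$ and $M^*_\theta(\chi)$}
\[
\begin{array}{|c|c|c|}\hline
 & t=0 & t=1\\\hline
M_\theta(x),\ x\in X_t &
\begin{pmatrix}\theta(\alpha(x))&0\\ \theta(\beta(x))&0\end{pmatrix} &
\begin{pmatrix}0&\theta(\beta(x))\\0&\theta(\alpha(x))\end{pmatrix}\\\hline
M^*_\theta(\chi),\ \chi\in Y_t &
\begin{pmatrix}\theta(\alpha^*(\chi))&-\theta(\beta^*(\chi))\\0&0\end{pmatrix} &
\begin{pmatrix}0&0\\-\theta(\beta^*(\chi))&\theta(\alpha^*(\chi))\end{pmatrix}\\\hline
\end{array}
\]
\end{table}

We call these data a \emph{linked pair of $\Gamma$-colorings} of $G$ if
\begin{equation}\label{linked}
\sum_{x\in G}\chi(x)M_\theta(x)=n\,M_\theta^*(\chi)
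\end{equation}
for all $\chi\in\hat G$ and all nonprincipal $\theta\in\hat\Gamma$.

The squares of $\F_{q^4}$ can be cut up in two ways: into lines of a spread, and into classes of a uniform cyclotomy. These two decompositions give the basic example.

\begin{lem}\label{field}
If $q$ is a prime power with $q\equiv-1\pmod{2N}$, then the additive group of $\F_{q^4}$ has a linked pair of $\Gamma$-colorings.
\end{lem}

\noindent{\bf Proof:} Put $n=q^2$, $F=\F_{q^4}$ and $K=\F_{q^2}$. Note that $n\equiv1\pmod{2N}$ and $n\equiv1\pmod4$. Write $C_i=C_i^{(2N,F)}$, and let $L_j=\ga^jK$ for $0\le j\le n$. The sets $L_j\setminus\{0\}$ partition $F^*$. The nonprincipal additive characters of $F$ are the maps $\chi_{\ga^a}:x\mapsto\psi(\ga^ax)$.

We first recall the character values of $L_j$ and $C_i$. We have $\Tr_{F/K}(\ga^b)=0$ if and only if $\ga^{b(n-1)}=-1$. Hence
\begin{equation}\label{lines}
\chi_{\ga^a}(L_j)=n\,\bigl[a+j\equiv\tfrac{n+1}2\ (\mathrm{mod}\ n+1)\bigr].
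\end{equation}
A nonprincipal character of $F^*$ of order dividing $2N$ has the form $\phi\circ\Norm_{F/K}$, where $\phi$ has order dividing $q+1$ and so is trivial on $\F_q^*$. Summing over the cosets of $\F_q^*$ gives $G_K(\phi)=q\phi(y)$, where $y\in K^*$ satisfies $y^q=-y$. Since $y^2\in\F_q^*$, we get $G_K(\phi)=\pm q$. By Theorem~\ref{HD} the Gauss sum over $F$ is $-n$, and \eqref{period} gives
\begin{equation}\label{classes}
\chi_{\ga^a}(C_i)=\frac{n-1}{2N}-n\,[a+i\equiv0\ (\mathrm{mod}\ 2N)].
\end{equation}

List the elements of $\Gamma$ as $g_0=0,g_1,\ldots,g_{N-1}$, with subscripts read modulo $N$. Put
\[
X_t=\{\ga^j: j\equiv t\ (\mathrm{mod}\ 2)\},\qquad
Y_s=\{\chi_{\ga^a}: a\equiv s+1\ (\mathrm{mod}\ 2)\}.
\]
Since $n+1$ and $2N$ are even, $X_t$ is the union of the $L_j\setminus\{0\}$ with $j\equiv t\pmod2$, and also the union of the $C_i$ with $i\equiv t\pmod 2$. Define
\begin{align*}
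\alpha&=g_{\lfloor j/2\rfloor}\ \text{ on }L_j\setminus\{0\}\quad(0\le j\le n),\\
\beta&=g_{\lfloor i/2\rfloor}\ \text{ on }C_i\quad(0\le i<2N),
\end{align*}
and
\[
\alpha^*(\chi_{\ga^a})=\alpha(\ga^{(n+1)/2-a}),\qquad \beta^*(\chi_{\ga^a})=\beta(\ga^{-a}).
\]
We check \eqref{linked} entry by entry. Fix a nonprincipal $\theta$.

\emph{The entry $(t,t)$.} As $j$ runs through the integers in $[0,n]$ of parity $t$, the number $\lfloor j/2\rfloor$ runs through $0,1,\ldots,(n-1)/2$. Since $N$ divides $(n-1)/2$, we have $\sum_j\theta(g_{\lfloor j/2\rfloor})=1$. Therefore
\[
M_\theta(x)_{tt}=\sum_{j\equiv t\ (2)}\theta(g_{\lfloor j/2\rfloor})\,[x\in L_j]
\]
for all $x\in F$, including $x=0$. So the $(t,t)$ entry on the left of \eqref{linked} is $n$ when $\chi=\chi_0$. When $\chi=\chi_{\ga^a}$, it is $n\theta(\alpha^*(\chi))$ if $(n+1)/2-a\equiv t\pmod2$, and $0$ otherwise, by \eqref{lines}. As $(n+1)/2$ is odd, this condition means $\chi\in Y_t$, as required.

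\emph{The entry $(s,t)$ with $s\ne t$.} Here
\[
M_\theta(x)_{st}=\sum_{i\equiv t\ (2)}\theta(g_{\lfloor i/2\rfloor})\,[x\in C_i],
\]
and the coefficients sum to $0$. So the $(s,t)$ entry on the left of \eqref{linked} is $0$ when $\chi=\chi_0$. When $\chi=\chi_{\ga^a}$, it is $-n\theta(\beta^*(\chi))$ if $a\equiv t\pmod 2$, and $0$ otherwise, by \eqref{classes}. This condition means $\chi\in Y_s$, as required.\qed
\medskip

The next lemma is the key to our construction. It places no condition on the orders of the two groups.

\begin{lem}\label{product}
If $G_1$ and $G_2$ have linked pairs of $\Gamma$-colorings, then so does $G_1\oplus G_2$.
\end{lem}

\noindent{\bf Proof:} Let $|G_i|=n_i^2$, and mark the data of $G_i$ with the index $i$. Put
\begin{align*}
M_\theta(x_1,x_2)&=M_{1,\theta}(x_1)M_{2,\theta}(x_2),\\
M^*_\theta(\chi_1,\chi_2)&=M^*_{1,\theta}(\chi_1)M^*_{2,\theta}(\chi_2).
\end{align*}
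Multiplying the identities \eqref{linked} for $G_1$ and $G_2$ gives \eqref{linked} for $G_1\oplus G_2$, with $n=n_1n_2$. It remains to show that these matrices have the shape prescribed in Table~\ref{tab:M}, with partitions and colorings that do not depend on $\theta$.

This is clear if one of the two arguments is zero (respectively, principal), because the corresponding factor is $I$. Suppose that $x_1\in X_{1,s}$ and $x_2\in X_{2,t}$. Then only column $t$ of the product is nonzero, and its entry in row $i$ is
\[
M_{1,\theta}(x_1)_{is}\,M_{2,\theta}(x_2)_{st}.
\]
Suppose next that $\chi_1\in Y_{1,s}$ and $\chi_2\in Y_{2,t}$. Then only row $s$ of the product is nonzero, and its entry in column $j$ is
\[
M^*_{1,\theta}(\chi_1)_{st}\,M^*_{2,\theta}(\chi_2)_{tj}.
\]
This entry has the sign $(-1)^{s+t}(-1)^{t+j}=(-1)^{s+j}$, which is $+$ on the diagonal and $-$ off it. So we put $(x_1,x_2)$ into $X_t$ and $(\chi_1,\chi_2)$ into $Y_s$, and we define the colors by Table~\ref{tab:prod}.\qed

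\begin{table}[ht]
\caption{\label{tab:prod}The colors of $(x_1,x_2)$ and $(\chi_1,\chi_2)$}
\[
\begin{array}{|c|c|c|c|c|}\hline
 &\alpha&\beta&\alpha^*&\beta^*\\\hline
s=t&\alpha_1+\alpha_2&\beta_1+\alpha_2&\alpha_1^*+\alpha_2^*&\alpha_1^*+\beta_2^*\\\hline
s\ne t&\beta_1+\beta_2&\alpha_1+\beta_2&\beta_1^*+\beta_2^*&\beta_1^*+\alpha_2^*\\\hline
\end{array}
\]
\end{table}

\section{Association schemes in $\F_{q_1^4}\oplus\cdots\oplus\F_{q_k^4}$ and their extensions}\label{sec:con}
Except in Subsection~\ref{sub:orders}, we use the following notation. Let $N\ge2$, and let $q_1,\ldots,q_k$ be prime powers, not necessarily distinct, with $q_i\equiv-1\pmod{2N}$. Put
\[
G=\F_{q_1^4}\oplus\cdots\oplus\F_{q_k^4},\qquad n=(q_1\cdots q_k)^2,\qquad r=\frac{n-1}N.
\]
Let $\Gamma$ be any abelian group of order $N$. By Lemmas~\ref{field} and~\ref{product}, $G$ has a linked pair of $\Gamma$-colorings, and we fix one.

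\subsection{Primitive association schemes}

\begin{thm}\label{main}
\textup{(i)} The sets $S_a=\beta^{-1}(a)$, $a\in\Gamma$, together with $\{0\}$, form a primitive uniform $N$-class association scheme on $G$. For $1\le j<N$, the union of any $j$ of these sets gives a strongly regular graph of type $NL_{jr}(n)$.

\textup{(ii)} For $g\in\Gamma$, define $\alpha_g(x)=\alpha(x)+[x\in X_1]\,g$. The sets $T_a=\alpha_g^{-1}(a)$, $a\in\Gamma$, together with $\{0\}$, form a primitive amorphic $N$-class association scheme on $G$. The graph $\Cay(G,T_a)$ is of type $L_{r_a}(n)$, where
\[
r_a=r+[a=0]+[a=g].
\]
In particular, there are Cayley graphs on $G$ of type $L_{jr+e}(n)$ for all $1\le j<N$ and $e\in\{0,1,2\}$.
\end{thm}

\noindent{\bf Proof of Theorem~\ref{main} (i):} Add the two off-diagonal entries of \eqref{linked}. For every nonprincipal $\theta$ we obtain
\begin{equation}\label{beta}
\sum_{x\ne0}\theta(\beta(x))\chi(x)=
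\begin{cases}0&\text{if }\chi=\chi_0,\\ -n\,\theta(\beta^*(\chi))&\text{if }\chi\ne\chi_0.\end{cases}
\end{equation}
For principal $\theta$, the left side is $n^2-1$ in the first case and $-1$ in the second. Multiply by $\theta(-a)/N$ and sum over all $\theta\in\hat\Gamma$. This gives $|S_a|=(n^2-1)/N=r(n+1)$ and, for $\chi\ne\chi_0$,
\[
\chi(S_a)=\frac1N\Bigl(-1-n\bigl(N[\beta^*(\chi)=a]-1\bigr)\Bigr)=r-n[\beta^*(\chi)=a].
\]
Since $N\le(q_1+1)/2$, we have $r\ge2(q_1-1)>1$. Now apply Lemma~\ref{crit} with $\ep=-1$.\qed
\medskip

\noindent{\bf Proof of Theorem~\ref{main} (ii):} Put $\alpha_g^*(\chi)=\alpha^*(\chi)+[\chi\in Y_1]\,g$. Add the $(0,0)$ entry of \eqref{linked} to $\theta(g)$ times the $(1,1)$ entry. The term $x=0$ contributes $1+\theta(g)$, so
\[
\sum_{x\ne0}\theta(\alpha_g(x))\chi(x)=
\begin{cases}(n-1)(1+\theta(g))&\text{if }\chi=\chi_0,\\ n\,\theta(\alpha_g^*(\chi))-1-\theta(g)&\text{if }\chi\ne\chi_0.\end{cases}
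\]
Summing over $\theta$ as before, we get $|T_a|=r_a(n-1)$, and
\[
\chi(T_a)=n[\alpha_g^*(\chi)=a]-r_a\qquad(\chi\ne\chi_0).
\]
Apply Lemma~\ref{crit} with $\ep=1$. For the last assertion, take the union of $j$ classes. For $e=0$ let $g=0$ and omit $T_0$. For $e=2$ let $g=0$ and include $T_0$. For $e=1$ let $g\ne0$, include $T_0$ and omit $T_g$.\qed
\medskip

Any set of odd primes can occur as the set of prime divisors of $n$.

\begin{cor}\label{dense}
Let $m>1$ be odd. For infinitely many primes $\ell$, there is an abelian group of order $n^2$, with $n=m^{\ell-1}$, that has Cayley graphs of type $NL_{j(n-1)/\ell}(n)$ for all $1\le j<\ell$. Hence the densities of primitive strongly regular Cayley graphs on abelian groups whose order is a power of $m$ are dense in $[0,1]$.
\end{cor}

\noindent{\bf Proof:} By Dirichlet's theorem and quadratic reciprocity, there are infinitely many odd primes $\ell$ modulo which every prime $p\mid m$ is a nonsquare. For such $\ell$ we have $p^{(\ell-1)/2}\equiv-1\pmod{2\ell}$. Apply Theorem~\ref{main} with $N=\ell$, taking one $q_i=p^{(\ell-1)/2}$ for each prime factor $p$ of $m$, counted with multiplicity. The densities are $j(1-n^{-2})/\ell$.\qed

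\subsection{The possible orders}\label{sub:orders}
For a prime $p$, let $n_p$ be the largest power of $p$ that divides $n$.

\begin{thm}\label{orders}
Let $N\ge2$, and let $n>1$ be an integer that is not a prime power.

\textup{(i)} If an abelian group of order $n^2$ has a uniform $N$-class scheme, then $n_p\equiv1\pmod{N(p-1)}$ for every prime $p\ge5$ dividing $n$.

\textup{(ii)} Suppose that $\gcd(n,6)=1$ and that every prime divisor of $n$ is semi-primitive modulo $2N$. Then some abelian group of order $n^2$ has a uniform $N$-class scheme if and only if $n_p\equiv1\pmod{2N}$ for all $p\mid n$.
\end{thm}

\noindent{\bf Proof:} (i) We follow the usual method of counting points in the cosets of a Sylow subgroup, cf.\ \cite{Ma,Wang}. Let $S_1,\ldots,S_N$ be the classes, and put $r=(n+\ep)/N$. Write the group as $P\oplus H$, where $|P|=n_p^2$ and $|H|=u^2$ with $u=n/n_p>1$. We regard $\hat H$ as the group of characters that are trivial on $P$. For $h\in H\setminus\{0\}$, put
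\[
b_i(h)=|S_i\cap(P+h)|=\frac1{u^2}\sum_{\chi\in\hat H}\chi(S_i)\chi(-h).
\]
Every $\chi(S_i)$, including $\chi_0(S_i)$, is an integer congruent to $-\ep r$ modulo $n$, and $\sum_{\chi\in\hat H}\chi(-h)=0$. So $u^2b_i(h)/n$ is an algebraic integer. It follows that $b_i(h)=n_pc_i(h)$ for integers $c_i(h)$, and $\sum_ic_i(h)=n_p$.

The character values of $S_i$ are rational, so $tS_i=S_i$ for every integer $t$ coprime to $n$. Choose $t\equiv1\pmod{|H|}$ of multiplicative order $p-1$ modulo $|P|$. Multiplication by $t$ fixes $h$ and permutes the other elements of $P+h$ in orbits of length $p-1$. Since $n_p\equiv1\pmod{p-1}$, we get
\begin{equation}\label{cong}
c_i(h)\equiv[h\in S_i]\pmod{p-1}.
\end{equation}

Now consider the function $f_i(x)=[x\in S_i]+\frac1N[x=0]-\frac1N$. By \eqref{values}, the sum $\sum_xf_i(x)\chi(x)$ is $0$ for $\chi=\chi_0$, and is $\ep n([i=i(\chi)]-1/N)$ otherwise. For $h\ne0$, the sum of $f_i$ over $P+h$ is $n_p(c_i(h)-n_p/N)$. Apply Parseval's identity on $H$, discard the term $h=0$, and sum over $i$. The result is
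\[
n_p^2\sum_{h\ne0}\sum_{i=1}^N\Bigl(c_i(h)-\frac{n_p}N\Bigr)^2\le\frac{u^2-1}{u^2}\,n^2\Bigl(1-\frac1N\Bigr)
=n_p^2(u^2-1)\Bigl(1-\frac1N\Bigr).
\]
So for some $h\ne0$ the inner sum is less than $1$. For this $h$, any two of the integers $c_i(h)$ differ by at most $1$. Since $p-1\ge4$, \eqref{cong} forces $c_i(h)=c+[h\in S_i]$ for all $i$, with one integer $c$ divisible by $p-1$. Summing over $i$ gives $n_p=Nc+1$.

(ii) Necessity follows from (i), since $p-1$ is even. Conversely, for $p\mid n$ let $j\geq1$ be minimal with $p^j\equiv-1\pmod{2N}$. Then $p$ has order $2j$ modulo $2N$, so $n_p$ is a power of $(p^j)^2$. Thus $n=(q_1\cdots q_k)^2$ with prime powers $q_i\equiv-1\pmod{2N}$, and Theorem~\ref{main} applies.\qed

\begin{remark}
Let $n$ be a product of primes congruent to $5$ modulo $6$, not all equal. By Theorem~\ref{orders}, a uniform three-class scheme exists on some abelian group of order $n^2$ if and only if $n$ is a square. The first case is $\Z_5^4\oplus\Z_{11}^4$.
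\end{remark}

\subsection{Distance-regular graphs and relative difference sets}
Mathon \cite{Mathon} used cyclotomy to construct antipodal distance-regular covers of $K_{q+1}$ for prime powers $q$; see \cite[Section~12.5]{BCN}. The coloring $\beta$ can play the role of the cyclotomic classes in his construction. This gives imprimitive three-class schemes.

\begin{thm}\label{drg}
Put $\mu=(n^2-1)/N$. There is an antipodal distance-regular graph on $N(n^2+1)$ vertices with intersection array
\[
\{n^2,\ (N-1)\mu,\ 1;\ 1,\ \mu,\ n^2\}.
\]
\end{thm}

\noindent{\bf Proof:} Let $\Omega=G\cup\{\infty\}$. For distinct $x,y\in G$, put $c(x,y)=\beta(x-y)$ and $c(x,\infty)=c(\infty,x)=0$. The function $c$ is symmetric, because $S_a=-S_a$.

We claim that for distinct $x,y\in\Omega$, the difference $c(x,z)-c(y,z)$ takes each value in $\Gamma$ exactly $\mu$ times as $z$ runs through $\Omega\setminus\{x,y\}$. If $x$ or $y$ is $\infty$, this holds because $|S_a|=\mu$ for all $a$. Otherwise let $\theta$ be nonprincipal. By \eqref{beta} and Parseval's identity,
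\[
\sum_{z\in G\setminus\{x,y\}}\theta\bigl(\beta(x-z)-\beta(y-z)\bigr)=\sum_{\chi\ne\chi_0}\chi(x-y)=-1.
\]
The point $z=\infty$ adds $1$, so the total is $0$. This proves the claim.

On $\Omega\times\Gamma$, join $(x,g)$ and $(y,h)$ if $x\ne y$ and $g+h=c(x,y)$. Any two fibers $\{x\}\times\Gamma$ are joined by a perfect matching, so two vertices in one fiber have no common neighbor. If $x\ne y$, the common neighbors of $(x,g)$ and $(y,h)$ correspond to the points $z$ with $c(x,z)-c(y,z)=g-h$, and there are $\mu$ of them. Hence the graph is distance-regular of diameter $3$, with the fibers as antipodal classes and with $a_1=c_2=\mu$. The array follows.\qed
\medskip

Let $A$ be an abelian group of order $m$. A map $\Phi:A\to\Gamma$ is \emph{perfect nonlinear} if
\[
\Bigl|\sum_{y\in A}\theta(\Phi(y))\rho(y)\Bigr|^2=m
\]
for all nonprincipal $\theta\in\hat\Gamma$ and all $\rho\in\hat A$. Equivalently, its graph is an $(m,N,m,m/N)$ relative difference set in $A\oplus\Gamma$ with forbidden subgroup $\Gamma$. Outside $p$-groups, the abelian examples known to us have $N\le4$; see \cite{DJM,FX}.

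\begin{thm}\label{rds}
If $N=2^a$, then $\Z_2^{3a}\oplus G$ contains an $(N^2n^2,N,N^2n^2,Nn^2)$ relative difference set.
\end{thm}

\noindent{\bf Proof:} Take $\Gamma=(\F_N,+)$. Let $U_0$ be a subgroup of index $2$, let $e\notin U_0$, and put $U_1=U_0+e$. Row $s$ of $M_\theta(x)$ has exactly one nonzero entry. It lies in a column $t(s,x)$ and equals $\theta(c(s,x))$, where $t(s,x)$ and $c(s,x)$ do not depend on $\theta$. Define $\Phi:\F_N\oplus\F_N\oplus G\to\Gamma$ by
\[
\Phi(u,w,x)=c(s,x)+\bigl(u+(s+t(s,x))e\bigr)w\qquad\text{for }u\in U_s.
\]
Let $\theta$ be nonprincipal. Every character of the domain has the form $\rho(u,w,x)=\phi(u)\theta(zw)\chi(x)$, with $\phi\in\hat\Gamma$, $z\in\F_N$ and $\chi\in\hat G$. By \eqref{linked},
\[
\sum\theta(\Phi)\rho=n\sum_{s,t}M^*_\theta(\chi)_{st}\sum_{u\in U_s}\phi(u)\sum_{w\in\F_N}\theta\bigl((u+(s+t)e+z)w\bigr).
\]
The innermost sum vanishes unless $u=z+(s+t)e$, and this element lies in $U_s$ if and only if $z\in U_t$. So only the index $t$ with $z\in U_t$ contributes, and the whole sum equals
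\[
Nn\sum_s\phi(z+(s+t)e)\,M^*_\theta(\chi)_{st}.
\]
Column $t$ of $M_\theta^*(\chi)$ has exactly one nonzero entry, which has modulus $1$. So the sum has modulus $Nn$, and $\Phi$ is perfect nonlinear.\qed

\section{Concluding Remarks}
We have shown that uniform cyclotomies of the same order, in fields of different characteristics, can be multiplied. The eigenvalues follow a rule of Hasse--Davenport type. Let $\Pi$ be the principal part of the first eigenmatrix of the scheme in Theorem~\ref{main}~(i), with $1/N$ added to every entry. Then $\Pi=-n(I-J/N)$, where $J$ is the all-one matrix, and so the scheme on $G_1\oplus G_2$ satisfies
\[
\Pi=-\Pi_1\Pi_2.
\]
For $G_1=G_2$ this is the rule that Theorem~\ref{HD} gives for a quadratic extension.

Two limitations should be stated. First, our primitive schemes are amorphic. We do not know whether the non-amorphic three-class schemes of \cite{FM} have analogues of non-prime-power order.

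Second, the existence question is not settled for all orders. Theorem~\ref{orders}~(i) allows primes that are not semi-primitive, and it says nothing about the primes $2$ and $3$. For $N=2$, Chen's construction \cite{Chen} covers the primes that are not semi-primitive. For $N=3$, the first missing case of this kind is $n_7=7^3$. By Lemma~\ref{product}, a single linked pair of $\Z_3$-colorings of $\Z_7^6$ would be enough to add the prime $7$ to all our results for $N=3$.

\section*{Appendix: Parameters of the schemes}
Merge the $N\ge3$ classes of a scheme in Theorem~\ref{main} into three nonempty groups, of $j_1$, $j_2$ and $j_3$ classes. In case (i) we have $\ep=-1$ and $r_i=j_ir$. In case (ii) we have $\ep=1$ and $r_i=j_ir+e_i$, where the $e_i$ are any nonnegative integers with sum $2$. Put $k_i=r_i(n-\ep)$. The first eigenmatrix is
\[
P=\begin{pmatrix}
1&k_1&k_2&k_3\\
1&\ep(n-r_1)&-\ep r_2&-\ep r_3\\
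1&-\ep r_1&\ep(n-r_2)&-\ep r_3\\
1&-\ep r_1&-\ep r_2&\ep(n-r_3)
\end{pmatrix}.
\]
Let $B_i$ be the matrix with $(l,j)$ entry $p_{ij}^l$. By \eqref{mult},
\[
B_1=\begin{pmatrix}
0&k_1&0&0\\
1&\ep n+r_1^2-3\ep r_1&r_2(r_1-\ep)&r_3(r_1-\ep)\\
0&r_1(r_1-\ep)&r_1(r_2-\ep)&r_1r_3\\
0&r_1(r_1-\ep)&r_1r_2&r_1(r_3-\ep)
\end{pmatrix},
\]
and $B_2$, $B_3$ are obtained by permuting the indices $1,2,3$.

For example, take $N=3$, $q_1=5$ and $q_2=11$ in case (i). Then $n=3025$ and $r=1008$, and each of the three relations is a strongly regular graph with parameters
\[
(9150625,\ 3050208,\ 1016063,\ 1017072).
\]

\end{document}
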